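\documentclass[aps,prl,onecolumn,nofootinbib,amsmath,amssymb]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\Hc}{H_{\rm c}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title{Energy transport in a confining quantum spin chain due to a radiating domain wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Confinement pins a domain wall in the quantum Ising chain with transverse field $h_z$ and longitudinal field $h_x$. It has been argued that this blocks the flow of energy at every $h_x$, resonant values included.
We prove that the pinning fails in infinitely many windows around $h_x=2J/n$, $n\ge3$, and we solve the dynamics of the infinite chain at generic points of these windows as $h_z\to0$.
After a smooth switching of $h_z$, the wall radiates mesons into the cold half and advances by $n+1$ sites with each of them. The number of steps is Poisson distributed, with an explicit rate of order $h_z^{2n-2}$, and the transferred energy grows at least linearly on this time scale.
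For a sudden quench at $h_x=2J/3$, an energy of order $J$ crosses the junction within a time of order $J^3/h_z^4$. For irrational $h_x/J$ the same quench provably leaves the profile frozen for parametrically longer.
\end{abstract}

\maketitle

\emph{Introduction.---}%
When a hot and a cold body are joined, energy normally flows between them. Clean quantum systems that avoid this flow are rare, and chains with confined excitations are among the main candidates. In the ferromagnetic Ising chain, a longitudinal field binds kinks into mesons \cite{McCoy} and slows the spreading of correlations \cite{Kormos}.

Mazza \emph{et al.}\ \cite{Mazza} joined the true and the false vacuum of this chain and found numerically no energy transport up to times $10^3/J$. They explained this by Bloch oscillations of a single kink. They also argued that resonances at commensurate fields do not activate transport, and left open the relaxation time, which could even be infinite.

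Later work gave lower bounds on related lifetimes. Lerose \emph{et al.}\ \cite{Lerose}, using Ref.~\cite{ADHH}, bounded the string-breaking time by $h_z^{-1}\exp({\rm const}\,J/\sqrt{h_x^2+h_z^2})$ at weak fields. Further bounds cover incommensurate couplings \cite{DRV} and general metastable states \cite{YSL}. Bubbles of true vacuum do nucleate \cite{Rutkevich}, resonantly so at $h_x=2J/n$ \cite{Sinha,Vodeb}, but Bloch oscillations hinder their growth \cite{Pomponio}. Mesons present in the initial state can propagate ballistically \cite{BBM,Krasznai}, and finite strings can break at resonances or at their ends \cite{Verdel,De}. To our knowledge, neither a sustained emission by the wall nor the actual lifetime of its pinning has been obtained.

Here we obtain both near every resonance with $n\ge3$. The lifetime comes with its exact exponent and prefactor, and the results are proved for the full many-body Hamiltonian in the thermodynamic limit.

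\emph{Model and protocol.---}%
We set $J=1$, write $g=h_z$, and take $h_x>0$. On the infinite chain,
\begin{equation}
H=\sum_j\mathcal H_j,\qquad
\mathcal H_j=-\sigma^x_j\sigma^x_{j+1}-\frac g2(\sigma^z_j+\sigma^z_{j+1})-\frac{h_x}2(\sigma^x_j+\sigma^x_{j+1}).
\end{equation}
Arrows denote eigenstates of $\sigma^x$, with $\sigma^z|\up\rangle=|\dn\rangle$. Let $\Psi_w$ have up spins at $j\le w$ and down spins at $j>w$. With $H_<=\sum_{j<0}\mathcal H_j$ and $H_>=H-H_<$, the energy delivered to the cold half is
\begin{equation}
Q(t)=\int_0^t\big\langle i[H_>,H_<](t')\big\rangle\,dt'.
\end{equation}
Put $a_\pm=1/(4\pm2h_x)$. We consider three preparations.
\begin{itemize}
\item The \emph{sudden quench} of Ref.~\cite{Mazza} starts from $\Psi_0$ at $t=0$. It creates flipped spins with densities $g^2a_\pm^2$ in the two bulks.
\item The \emph{ramp} starts from $\Psi_0$ at $t=-1/g$, with transverse field $gF(gt)$. Here $F$ is smooth, equal to $0$ below $-1$ and to $1$ above $0$.
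\item The \emph{tilted quench} starts at $t=0$ from the product state with spins $\cos(ga_+)|\up\rangle+\sin(ga_+)|\dn\rangle$ at $j\le0$ and $\cos(ga_-)|\dn\rangle+\sin(ga_-)|\up\rangle$ at $j>0$.
\end{itemize}
The last two suppress the flipped spins in the bulks, and so come closest to the single-kink picture.

\emph{Results.---}%
For an integer $n\ge3$, the $n$th window is
\begin{equation}
h_x=\frac2n+\delta g^2,\qquad \delta=-\frac{n\,[\,n-3+(n-1)\cos k\,]}{4(n^2-1)},\qquad 0<k<\pi .
\label{window}
\end{equation}
It contains $2/n$, and $k$ will be the momentum of the emitted mesons. Let $q\in(0,1)$ solve $q+q^{-1}=2+2\frac{n-1}{n+1}(1+\cos k)$, and set
\begin{equation}
\chi_1=1,\qquad \chi_2=1+2\cos k+\frac{n+1}{n-1}(1-q),\qquad \chi_{z+1}=2\cos k\,\chi_z-\chi_{z-1}.
\label{chi}
\end{equation}
For a set $X$ of sites made of $\iota(X)$ maximal intervals, let $E(X)=4\iota(X)-4|X|/n$. Define
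\begin{equation}
c_n=\sum_{\pi\in S_n}\prod_{i=1}^{n-1}\frac1{E(\{\pi_1,\dots,\pi_i\})}>0,
\qquad
\gamma=\frac{8(n+1)}{n^2}\,\frac{c_n^2\,\chi_n^2\,\sin k}{|\chi_2-e^{ik}|^2}.
\label{gamma}
\end{equation}

\begin{theorem}
Fix $n\ge3$. For all but countably many $k$ in Eq.~\eqref{window}, one has $\gamma>0$ and the following holds after the ramp. At time $t=s\,g^{2-2n}$, every local observable $O$ obeys
\begin{equation}
\lim_{g\to0}\langle O(t)\rangle=\sum_{m\ge0}e^{-\gamma s}\frac{(\gamma s)^m}{m!}\,
\langle\Psi_{(n+1)m}|O|\Psi_{(n+1)m}\rangle ,
\label{poisson}
\end{equation}
uniformly for $s$ in bounded intervals. For every $s>0$,
\begin{equation}
\liminf_{g\to0}Q(t)\ge\Big(4+\frac4n\Big)\gamma s .
\label{Qbound}
\end{equation}
For $n=3$ both statements also hold after the tilted quench.
\end{theorem}

Thus the wall stays pinned for $t\ll g^{2-2n}$, and its lifetime is $g^{2-2n}/\gamma$. On that scale it drifts at mean speed $(n+1)\gamma g^{2n-2}$. The transferred energy has no bound that is uniform in $g$ and $t$.

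At $h_x=2/3$, which is $n=3$ and $k=\pi/2$, we have $c_3=81/64$, $\chi_2=\sqrt5$ and $\chi_3=-1$. Hence $\gamma=243/256$, which corresponds to a radiated power $\frac{81}{16}h_z^4/J^2$. The emission also occurs in the original protocol.

\begin{theorem}
For the sudden quench at $h_x=2/3$ there is a constant $C$ such that
\begin{equation}
\liminf_{g\to0}Q(s/g^4)\ge\frac{621}{128}\,s-Cs^{3/2},\qquad 0<s\le1 .
\end{equation}
\end{theorem}

In the single-kink model, $Q$ tends to zero with $g$ uniformly in time. Theorem 2 therefore shows that a resonance changes the evolution qualitatively, contrary to the expectation of Ref.~\cite{Mazza}. Away from resonances, we prove that the freezing reported there extends beyond this time scale.

\begin{theorem}
Let $h_x$ be irrational and $t_g\,g^{14/3}\to0$. After the sudden quench, every local $O$ satisfies
$\sup_{0\le t\le t_g}|\langle O(t)\rangle-\langle\Psi_0|O|\Psi_0\rangle|\to0$ as $g\to0$.
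\end{theorem}

\emph{Effective dynamics.---}%
We now describe the mechanism and compute $\gamma$. The proofs are in the Supplemental Material.

Let $\Hc$ be the Hamiltonian at $g=0$, $h_x=2/n$. A configuration with $2m+1$ kinks is degenerate with $\Psi_0$ when it has $nm$ more up spins. On these configurations the second-order effective Hamiltonian \cite{Lin,BBM} is $g^2K_0$, with
\begin{equation}
K_0=d\,m+K',\qquad
K'=u\,(N_{\dn\up\dn}-N_{\up\dn\up})+\sum_j\Big(-t_+|\up\up\dn\up\rangle\langle\up\dn\up\up|_j+t_-|\dn\dn\up\dn\rangle\langle\dn\up\dn\dn|_j+{\rm h.c.}\Big).
\label{K0}
\end{equation}
Here $N_{\dn\up\dn}$ and $N_{\up\dn\up}$ count domains of length one, and
\begin{equation}
t_\pm=\frac{n^2}{4(n\pm1)},\qquad u=t_++t_-,\qquad d=\frac{3n^2}{2(n^2-1)}-2n\delta=u+2t_+\cos k .
\label{d}
\end{equation}
The number $m$ first changes at order $g^n$. That process creates a \emph{bubble} of $n$ up spins inside a down domain, with amplitude $-c_ng^n$ \cite{Sinha,Vodeb}. Its size relative to the hopping is $\lambda=g^{n-2}$.

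An isolated bubble costs $g^2d>0$, so nucleation in the bulk is off resonance throughout the window. A bubble created one site away from the wall behaves differently. It cuts off a single down spin, which is a mobile meson.

To follow this meson, let $|b,z\rangle=|\cdots\up\,\dn^b\,\up^z\,\dn\cdots\rangle$ label the degenerate states with $m=1$. Those with $b,z\ge2$ are eigenstates of $K_0$ with energy $d$. The others form a line,
\begin{equation}
\cdots\leftrightarrow|3,1\rangle\leftrightarrow|2,1\rangle\leftrightarrow|1,1\rangle\leftrightarrow|1,2\rangle\leftrightarrow|1,3\rangle\leftrightarrow\cdots .
\label{line}
\end{equation}
The on-site energy is $d+u$ for $b\ge2$, $d$ at $|1,1\rangle$, and $d-u$ for $z\ge2$. The hopping is $t_-$ on the first half of the line and $-t_+$ on the second. The second half describes a meson $z$ sites to the left of the wall $\Psi_{n+1}$. Its band $2t_+(\cos k-\cos p)$ crosses the energy of $\Psi_0$ at $p=k$.

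The solution of $K_0\chi=0$ that decays with $b$ equals $(-q)^{b-1}$ on $|b,1\rangle$ and $\chi_z$ on $|1,z\rangle$. The outgoing solution of $K_0\phi=c_n|1,n\rangle$ is proportional to $\chi$ up to $z=n$, and equals $\beta e^{ikz}$ for $z\ge n$. The equation at $z=n$ gives
\begin{equation}
\beta e^{ikn}=\frac{c_n\chi_n}{t_+(\chi_{n+1}-e^{ik}\chi_n)} .
\end{equation}
By Eq.~\eqref{chi}, $|\chi_{z+1}-e^{ik}\chi_z|$ is independent of $z$. The outgoing flux and the self-energy $\Sigma=-c_n\beta e^{ikn}$ therefore satisfy
\begin{equation}
2t_+\sin k\,|\beta|^2=-2\,{\rm Im}\,\Sigma=\gamma .
\label{flux}
\end{equation}
The meson carries away the energy $4+4/n$ and leaves a sharp wall, which can emit again.

This golden-rule calculation does not yet prove the theorems. Unlike in the usual weak-coupling limit \cite{Davies}, the emitted particles interact strongly, and the process that creates them acts throughout the false vacuum. We handle both difficulties by constructing a many-body wave function that approximates the evolution in norm inside the light cone.

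\emph{Conclusions.---}%
Bloch oscillations prevent a kink from turning the energy of the false vacuum into its own kinetic energy. They do not prevent it from passing that energy to mesons. In the windows \eqref{window} this channel moves the wall steadily while the bulk of the false vacuum is still intact.

The lifetime exponent $2n-2\simeq4J/h_x-2$ grows quickly as the confinement weakens, which makes the effect easy to miss. Extrapolated to $h_x=2J/3$ and $h_z=0.2J$, Eq.~\eqref{gamma} gives a waiting time of about $660/J$. This is within the times simulated in Ref.~\cite{Mazza}, so a numerical test should be possible.

\begin{thebibliography}{99}
\bibitem{McCoy} B. M. McCoy and T. T. Wu, Phys. Rev. D \textbf{18}, 1259 (1978).
\bibitem{Kormos} M. Kormos, M. Collura, G. Tak\'acs, and P. Calabrese, Nat. Phys. \textbf{13}, 246 (2017).
\bibitem{Mazza} P. P. Mazza, G. Perfetto, A. Lerose, M. Collura, and A. Gambassi, Phys. Rev. B \textbf{99}, 180302 (2019), arXiv:1806.09674.
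\bibitem{Lerose} A. Lerose, F. M. Surace, P. P. Mazza, G. Perfetto, M. Collura, and A. Gambassi, Phys. Rev. B \textbf{102}, 041118 (2020).
\bibitem{ADHH} D. Abanin, W. De Roeck, W. W. Ho, and F. Huveneers, Commun. Math. Phys. \textbf{354}, 809 (2017).
\bibitem{DRV} W. De Roeck and V. Verreet, arXiv:1911.01998.
\bibitem{YSL} C. Yin, F. M. Surace, and A. Lucas, arXiv:2408.05261.
\bibitem{Rutkevich} S. B. Rutkevich, Phys. Rev. B \textbf{60}, 14525 (1999).
\bibitem{Sinha} A. Sinha, T. Chanda, and J. Dziarmaga, Phys. Rev. B \textbf{103}, L220302 (2021).
\bibitem{Vodeb} J. Vodeb \emph{et al.}, arXiv:2406.14718.
\bibitem{Pomponio} O. Pomponio, M. A. Werner, G. Zar\'and, and G. Tak\'acs, SciPost Phys. \textbf{12}, 061 (2022).
\bibitem{BBM} A. Bastianello, U. Borla, and S. Moroz, arXiv:2108.04845.
\bibitem{Krasznai} A. Krasznai and G. Tak\'acs, arXiv:2401.04193.
\bibitem{Verdel} R. Verdel, F. Liu, S. Whitsitt, A. V. Gorshkov, and M. Heyl, Phys. Rev. B \textbf{102}, 014308 (2020).
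\bibitem{De} A. De \emph{et al.}, arXiv:2410.13815.
\bibitem{Lin} C.-J. Lin and O. I. Motrunich, Phys. Rev. A \textbf{95}, 023621 (2017).
\bibitem{Davies} E. B. Davies, Commun. Math. Phys. \textbf{39}, 91 (1974).
\bibitem{LR} E. H. Lieb and D. W. Robinson, Commun. Math. Phys. \textbf{28}, 251 (1972); B. Nachtergaele and R. Sims, \emph{ibid.} \textbf{265}, 119 (2006).
\bibitem{Jastrow} R. Jastrow, Phys. Rev. \textbf{98}, 1479 (1955).
\bibitem{CT} J. M. Combes and L. Thomas, Commun. Math. Phys. \textbf{34}, 251 (1973).
\end{thebibliography}

\newpage
\begin{center}\textbf{\large Supplemental Material}\end{center}
\setcounter{equation}{0}
\setcounter{secnumdepth}{1}
\renewcommand{\theequation}{S\arabic{equation}}

Section I reduces the problem to an effective Hamiltonian on a finite chain. Section II treats dilute gases at rest and proves Theorem 3. Section III removes bulk nucleation, and Sec.~IV constructs the radiating state. Theorems 1 and 2 are proved in Secs.~V and VI. Section VII states what is not covered.

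An \emph{interaction} is a sum of terms supported on intervals $X$. It is $O(\epsilon)$ if the norms of the terms containing any given site, weighted by $e^{\kappa|X|}$ for some fixed $\kappa>0$, sum to at most $C\epsilon$. Convergence of interactions refers to this norm. We use two standard facts.
\begin{itemize}
\item Conjugation by the exponential of a sufficiently small interaction has a convergent commutator expansion, at the cost of reducing $\kappa$ \cite{ADHH}.
\item An $O(1)$ interaction obeys the Lieb--Robinson bound \cite{LR}: a local operator evolved for time $t$ has commutator at most $Ce^{-c(D-v_0|t|)}$ with operators of unit norm at distance $D$.
\end{itemize}
``Negligible'' means smaller than every power of $g$.

\section{Effective Hamiltonian and reduction to a finite chain}

\emph{Normal form.} Write $H=\Hc-g\sum\sigma^z_j-\delta g^2\sum\sigma^x_j$. For Theorem 3, $\Hc$ contains the full field $h_x$ and $\delta=0$. For any $N$, the Schrieffer--Wolff recursion gives a finite-range anti-Hermitian $S=\sum_{j=1}^{N-1}g^jS_j$ with
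\begin{equation}
e^SHe^{-S}=\Hc+g^2G+O(g^N).
\end{equation}
At each order one splits the finite-range terms according to the change of $\Hc$ that they produce. Those with zero change are kept. The others are cancelled by $[S_j,\Hc]$, which involves finitely many nonzero denominators.

Thus $G$ has finite range and each of its terms commutes with $\Hc$. Both $S$ and $G$ are real, translation invariant and reflection invariant. There is no first-order term, because no single flip conserves $\Hc$.

At second order, each spin contributes $-1/\Delta E$ to the diagonal, where $\Delta E$ is the cost of flipping it. An up domain of length $l$ then contributes $-a_+(l-2)-1/h_x$, plus $u$ if $l=1$. A down domain contributes $-a_-(l-2)+1/h_x$, minus $u$ if $l=1$. Adding two domains and $n$ up spins costs $(n+2)a_--(n-2)a_+-2n\delta=d$, with $a_\pm$ evaluated at $h_x=2/n$. The two orders of flipping adjacent spins give the hoppings $a_+-1/(2h_x)=-t_+$ and $a_-+1/(2h_x)=t_-$. This proves Eqs.~\eqref{K0} and \eqref{d}.

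A term of $G$ that changes $m$ by $p$ flips at least $n|p|$ spins. Hence
\begin{equation}
G=K+\lambda(V+V^\dagger)+\lambda^2(\cdots)+\cdots ,
\label{graded}
\end{equation}
where the coefficient of $\lambda^j$ changes $m$ by $\pm j$. The coefficients depend on $g$ and converge as $g\to0$, with $K\to K_0$.

In the limit, $V$ raises exactly $n$ spins. Terms whose flipped sites neither coincide nor neighbour each other commute, so these spins form an interval. Both its neighbours must be down, since $m$ increases. For a subset $X$ of the interval, let $g^{|X|}w(X)$ be the leading amplitude of $e^{-S}$ for raising $X$. The identity $He^{-S}=e^{-S}(\Hc+g^2G+\cdots)$ gives
\[
E(X)w(X)=\sum_{x\in X}w(X\setminus x)\qquad(0<|X|<n),
\]
and gives $-\sum_xw(X\setminus x)=-c_n$ as the amplitude of $V$ on the whole interval.

\emph{Reduction.} Section III provides a second generator $W=O(\lambda)$ whose terms commute with $\Hc$. For Theorem 3 we set $W=0$. Let
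\[
U=e^We^S,\qquad \tilde G=e^WGe^{-W},\qquad H'=\Hc+g^2\tilde G .
\]
By the Lieb--Robinson bound, dropping the remainder $O(g^N)$ changes local expectations by $O(g^N(1+t)^2)$ and $Q$ by $O(g^N(1+t)^3)$. All our times are polynomial in $1/g$, so we fix $N$ such that these errors vanish. Also $UOU^\dagger=O+O(g)$.

Let $H'_<$ consist of the classical part of $H_<$ and the terms of $g^2\tilde G$ supported in $j\le0$. Up to the remainder, $UH_<U^\dagger=H'_<+B$, where $B$ is localized at the junction and $\|B\|=O(g)$. The transformed current is $i[H',H'_<]+i[H',B]$, and its second term integrates to $O(g)$.

The evolution $e^{-i\Hc t}$ commutes with $\tilde G$ and enlarges supports by at most one site on each side. The light cone of $H'$ therefore has speed $O(1)$ in the time $\tau=g^2t$. For $\tau\le\tau_{\max}$, where $\tau_{\max}\ge1/g$, we may freeze the spins outside $[-\ell,\ell]$ in their $\Psi_0$ values, with
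\begin{equation}
\ell=\Lambda\tau_{\max}
\end{equation}
and $\Lambda$ a large constant. Freezing means replacing each generator $X$ by $PXP$, where $P$ projects on these values. The error is negligible, and we leave $P$ implicit from now on.

On this finite chain, $Q$ is the change of $\langle H'_<\rangle$ up to $o(1)$. Let $E_<\ge0$ be the classical part of $H_<$, measured from the all-up state. That state is the unique ground state of $\Hc$, so it is an eigenvector of every term of $\tilde G$. After subtracting this eigenvalue, each term is bounded by twice its norm times the number of down spins in its support. Up to a constant, therefore,
\begin{equation}
(1-Cg^2)E_<\le H'_<\le(1+Cg^2)E_< .
\label{Eleft}
\end{equation}

\emph{The ramp.} During the ramp we use $S=\sum_jg^jS_j(gt)$. A time derivative raises the order in $g$ by one, so the same recursion applies. The generator vanishes at $t=-1/g$ and equals the static one at $t=0$.

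The terms conserving $m$ only multiply $\Psi_0$ by a phase, since no other one-kink configuration has its classical energy. The other terms are $O(g^n)$ and of finite range, so they act on $\Psi_0$ with norm $O(g^n\sqrt\ell)$. For $\ell=O(\lambda^{-2})$, their effect over the time $1/g$ is $O(g)$. The transformed state at $t=0$ is thus $e^W\Psi_0+o(1)$, up to a phase. In this state $\langle E_<\rangle=O(g)$, because only terms at the junction fail to commute with $E_<$.

\emph{The quenches.} Let $S^0$ be the sum of on-site generators for which $e^{-S^0}\Psi_0$ is the tilted state. For $\Psi=\Psi_0$ or $\Psi=e^{-S^0}\Psi_0$,
\begin{equation}
\|e^S\Psi-e^{S^0}\Psi\|\le\int_0^1\|(S-S^0)e^{\theta S^0}\Psi\|\,d\theta\le C(g+g^2\sqrt\ell).
\label{product}
\end{equation}
Indeed, $e^{\theta S^0}\Psi$ is a real product state with tilts $O(g)$. Away from the junction, the first-order term of $S-S^0$ at a site vanishes unless a neighbour is flipped. Each local term therefore acts with norm $O(g^2)$. It has zero mean because it is real and antisymmetric, and terms with disjoint supports are uncorrelated.

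For $n=3$ and $\ell=O(g^{-2})$, the tilted quench thus also starts from $e^W\Psi_0+o(1)$. Expanding each local term of $E_<$ to second order in $g$ gives the initial values
\begin{equation}
\langle E_<\rangle=o(1)\quad\text{(tilted)},\qquad
\langle E_<\rangle=\tfrac{16}3a_+^2g^2\ell+o(1)\quad\text{(sudden)},
\label{Einit}
\end{equation}
since the remainders sum to $O(g^3\ell+g)$.

\section{Dilute gases and the off-resonant quench}

Fix a smooth function $f$ with values in $[0,1]$, equal to $0$ below $1$ and to $1$ above $2$. For identical objects (flipped spins or bubbles) at $0=x_0<x_1<\dots<x_p<x_{p+1}=\ell$, define a state of Jastrow type \cite{Jastrow},
\begin{equation}
\Gamma_\alpha=(1+|\alpha|^2)^{-(\ell-1)/2}\sum_{p,\,x}\alpha^p\prod_{i=0}^pf\Big(\frac{x_{i+1}-x_i}R\Big)\,|x_1,\dots,x_p\rangle,\qquad 1\ll R\ll\ell .
\end{equation}
Without the factors $f$, the squared amplitudes describe independently occupied sites. Let $\nu$ count the gaps $x_{i+1}-x_i\le3R$. Under this product measure,
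\begin{equation}
\mathbb E\,\nu^2\le C(\epsilon+\epsilon^2),\qquad \epsilon=|\alpha|^2R+|\alpha|^4\ell R .
\label{gaps}
\end{equation}
For $\epsilon\le1$, the factors $f$ therefore change the amplitudes by $O(\sqrt\epsilon)$ in norm.

Let $K$ move each isolated object by a symmetric hopping of fixed range, with zero-momentum energy $\mu$. On $\Gamma_\alpha$ all objects are isolated. First differences of the cutoff cancel by symmetry, and its second differences sum to at most $C\nu R^{-2}$. Hence, for $\epsilon\le1$,
\begin{equation}
\|(K-\mu\hat p)\Gamma_\alpha\|\le CR^{-2}\sqrt\epsilon,
\label{gas}
\end{equation}
where $\hat p$ counts the objects.

\emph{Proof of Theorem 3.} For irrational $h_x$, $G$ conserves the number of kinks and the magnetization separately. It leaves both vacua and an isolated wall invariant, and it only translates an isolated flipped spin.

Take $\tau_{\max}=g^2t_g+1/g$ and $R=\sqrt\ell$. Then $\epsilon\le C(g^2\ell^{1/2}+g^4\ell^{3/2})\to0$. By Eqs.~\eqref{product} and \eqref{gaps}, $e^S\Psi_0$ is within $O(\sqrt\epsilon)$ of a product of two gases of flipped spins, one on each side of the wall, with $\alpha=-\tan(ga_\pm)$. By Eq.~\eqref{gas} and Duhamel's formula, the evolution only rotates the phases of the two $\alpha$'s, up to an error $C\tau R^{-2}\sqrt\epsilon\le C\sqrt\epsilon$. In this approximating state, all spins within distance $R-1$ of the junction are as in $\Psi_0$. \hfill$\square$

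\section{Dressing of the false vacuum}

We return to the window \eqref{window}. Let $\cC_p$ be the Hilbert space whose basis consists of the arrangements of $p$ up domains, with $np$ up spins in total, in a down background and modulo translations. It describes clusters of zero total momentum. Let $\cW_m$ be spanned by the configurations with $2m+1$ kinks that are degenerate with $\Psi_0$. On each of these spaces $K'$ is bounded, self-adjoint and independent of $k$. We use two conditions.
\begin{itemize}
\item[(a)] $d+K'$ and $2d+K'$ are invertible on $\cC_2$.
\item[(b)] $2d+K'$ and $3d+K'$ have no kernel on $\cC_3$, and $2d+K'$ has no kernel on $\cW_2$.
\end{itemize}
The spaces are separable, so (b) excludes countably many $k$.

Condition (a) excludes finitely many. Label the basis of $\cC_2$ by the domain lengths $(z,b,2n-z)$. Then $K'$ vanishes on states with no domain of length one. The remaining states form a line, with two leads $z=1$ and $z=2n-1$ joined through the states with $b=1$. Its spectrum consists of the band $[u-2t_-,u+2t_-]$ and finitely many eigenvalues. The band lies above $-d$, because $d>t_--t_+>0$.

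An eigenvector at $-d$ is proportional to $\chi_z$ on the states with $b=1$, and is odd or even under $z\to2n-z$. It exists exactly when $\chi_n=0$ or $\chi_{n+1}=\chi_{n-1}$. In particular, (a) implies $\gamma>0$.

For $n=3$ and $k=\pi/2$ we have $(\chi_2,\chi_3,\chi_4)=(\sqrt5,-1,-\sqrt5)$. Gershgorin's bound also gives $K'\ge-5t_+>-6t_+=-2d$ on $\cC_2$. So (a) holds at $h_x=2/3$.

For $\xi\in\bigoplus_p\cC_p$, let $\hat\xi$ be the translation-invariant interaction that creates the cluster $\xi$ on an interval of down spins. We require two further down spins on each side of the cluster. Below, $\eta$ denotes a constant that is finite under (a), and that can be chosen arbitrarily small under (a) and (b). It is fixed before $g\to0$.

\begin{lemma}
There is an anti-Hermitian, translation-invariant $W=O(\lambda)$, whose terms commute with $\Hc$, such that $\tilde G=\bar G+\hat\xi+\hat\xi^\dagger$ and the following hold.
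\begin{enumerate}
\item Both polarized states are eigenvectors of $\bar G=\sum_{|p|\le2}\lambda^{|p|}G_p+O(\lambda^3)$. Here $G_p$ changes $m$ by $p$ and converges as $g\to0$, the remainder changes $m$ by at least three, and $G_0=K+O(\lambda^2)$.
\item $\hat\xi=\lambda^3\hat\xi_3+O(\lambda^4)$, where $\xi_3\in\cC_3$ and $\|\xi_3\|\le\eta$.
\item $\bar G$ maps a bubble of zero momentum to a real multiple $\mu$ of itself, plus a vector in $\bigoplus_{p\ge2}\cC_p$ of norm at most $\eta\lambda^2+O(\lambda^3)$.
\item $G_1\Psi_0\to-c_n|1,n\rangle$, in a norm with exponential weight in $b+z$.
\end{enumerate}
\end{lemma}

\emph{Proof.} The $0\to p$ vertex of an interaction is its amplitude per site for creating clusters in $\cC_p$ from the false vacuum. Once the $0\to p-1$ vertex vanishes, its action on a bubble of zero momentum defines a $1\to p$ vertex in $\cC_p$.

Let $\zeta\in\cC_p$. For $i=0$ take $\hat\zeta$ as above. For $i=1$ let $\hat\zeta$ replace a bubble by the cluster $\zeta$ with the same left end. We again require all other spins in the affected interval, and two on each side, to be down.

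Adding $\lambda^j(\hat\zeta-\hat\zeta^\dagger)$ to $W$ leaves the lower orders of $e^WGe^{-W}$ unchanged, and adds $[\hat\zeta-\hat\zeta^\dagger,K]$ at order $\lambda^j$. This subtracts $(K-E_i)\zeta$ from the $i\to p$ vertex, where $E_0=0$ and $E_1\to d$ is the energy of a bubble. A step with $i=1$ does not affect the vacuum vertices at its own order.

The coefficient of $\lambda^j$ changes $m$ by one of $j,j-2,\dots,-j$. We therefore treat the following vertices, from left to right:
\[
\begin{array}{c|cc|cc|cc}
\text{order}&\lambda&\lambda&\lambda^2&\lambda^2&\lambda^3&\lambda^3\\
\text{vertex}&0\to1&1\to2&0\to2&1\to3&0\to1&0\to3\\
\lim(K-E_i)&d&d+K'&2d+K'&2d+K'&d&3d+K'
\end{array}
\]

For $p\le2$, condition (a) makes $K-E_i$ invertible at small $g$, and we cancel the vertex exactly. The operator $K$ changes the diameter of a cluster by a bounded amount. Conjugating it by $e^{\kappa\,{\rm diam}}$ is thus a small perturbation for small $\kappa$, and the inverse preserves exponential decay \cite{CT}. Hence $\hat\zeta$ is an $O(1)$ interaction that converges as $g\to0$.

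For $p=3$, condition (b) says that the limiting self-adjoint operator has dense range. The vertex converges in norm, so a finitely supported $\zeta$, independent of $g$, reduces it below $\eta$. Without (b) we take $\zeta=0$.

Let $\xi$ collect all remaining vacuum vertices. This gives statements 1--3. The all-up state is an eigenvector because every term commutes with $\Hc$.

For statement 4, cancellation of the vacuum vertices makes $G_1\Psi_0$ exponentially localized, uniformly in $g$. At leading order only the first step modifies it. In the limit, $V\Psi_0=-c_n\sum_{b\ge1}|b,n\rangle$ and $\hat\zeta\Psi_0=-(c_n/d)\sum_{b\ge2}|b,n\rangle$. Since $K_0=d$ on the latter states, only $b=1$ survives in $V\Psi_0-K_0\hat\zeta\Psi_0$. \hfill$\square$

\section{The stationary radiating state}

From now on $\tau_{\max}=s_0/\lambda^2$ with $s_0$ fixed. We set
\[
R=1/\lambda,\qquad r=\ln^2(1/\lambda),\qquad M=\lceil\ln(1/\lambda)\rceil,
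\]
and fix the zero of energy by $G_0\Psi_0=0$.

Both polarized states are eigenvectors of $\bar G$. Its amplitude for flipping a set of spins therefore decays exponentially with the diameter of the set, and with its distance from the nearest kink. Up to negligible errors, $\bar G$ has range $r$ and acts additively on groups of kinks more than $3r$ apart. Its norm on $\cW_m$ is at most $r^C(m+1)$.

\emph{One meson.} A single down spin in the up background is degenerate only with its translates, so $\bar G$ only makes it hop. Let $\omega(p)$ be the energy of its plane wave plus the energy of $\Psi_{n+1}$. This function converges to $2t_+(\cos k-\cos p)$, uniformly in a complex strip. It has a real zero $k_g\to k$, with $v=\omega'(k_g)\to2t_+\sin k$.

Let $\cW_1^\kappa$ denote $\cW_1$ with weight $e^{\kappa(b+z)}$. Since $\omega(k_g)=0$, the map
\[
(\beta,\zeta)\longmapsto G_0\Big(\beta\sum_{z\ge1}e^{ik_gz}|1,z\rangle+\zeta\Big)
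\]
sends $\mathbb C\oplus\cW_1^\kappa$ into $\cW_1^\kappa$, and it converges in norm as $g\to0$. For small $\kappa$ its limit is bijective. On states with $b,z\ge2$ it multiplies by $d>0$. On the line \eqref{line} it is inverted by the Green function built from $\chi$ and the outgoing wave, whose Wronskian is proportional to $\chi_2-e^{ik}\ne0$.

For small $g$ there is consequently a solution of
\begin{equation}
G_0\phi_1=-G_1\Psi_0,\qquad \phi_1=\beta\sum_{z\ge1}e^{ik_gz}|1,z\rangle+\zeta_1,\qquad \zeta_1\in\cW_1^\kappa .
\label{one}
\end{equation}
By Lemma 1 it converges to the solution in the main text. Define $\Sigma$ by $G_{-1}\phi_1=\Sigma\Psi_0$. Then Eq.~\eqref{flux} gives $v|\beta|^2\to\gamma$ and ${\rm Im}\,\Sigma\to-\gamma/2$.

\emph{Many mesons.} Let $Y$ be the position of the leftmost down spin. We define an operator $\cR$ that adds one meson emitted before all the others. It first translates a configuration by $n+1$ sites to the right. It then lowers the spin at $y=n+1-z$, summed over $z\ge1$, with amplitude
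\begin{equation}
\beta e^{ik_gz}\,f\Big(\frac{Y-y}{\sqrt z}\Big),
\label{R}
\end{equation}
where $Y$ is evaluated just before the flip. The factor $f$ keeps the new meson more than $\sqrt z$ sites from the next one. Since $(z+1)/\sqrt z\ge2$, we have $\phi_1=\cR\Psi_0+\zeta_1$.

For a finitely supported $\zeta_2\in\cW_2$, set
\begin{equation}
\phi_{\rm c}=\Psi_0+\lambda\zeta_1+\lambda^2\zeta_2,\qquad
\phi=\sum_{j=0}^M(\lambda\cR)^j\phi_{\rm c}.
\end{equation}

Let $\|\psi\|_x$ be the norm of the part of $\psi$ with $Y\ge-x$. Equation \eqref{R} gives $\|\cR\psi\|_x^2\le|\beta|^2\sum_{z=1}^{x+n+1}\|\psi\|_z^2$. Iterating,
\begin{equation}
\|(\lambda\cR)^j\psi\|_x^2\le\frac{\big[|\beta|^2\lambda^2(x+j(n+2))\big]^j}{j!}\,\|\psi\|^2_{x+j(n+1)} .
\label{volume}
\end{equation}
For $1\le x\le C\ell$, it follows that $\|\phi\|_x\le C$ and $\|\phi-\Psi_0\|_x^2\le C\lambda^2x$. The factorial also makes the effects of the cutoff at $j=M$ negligible.

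\begin{lemma}
The vector $\zeta_2$ can be chosen independently of $g$ so that $\varrho=(\bar G-\lambda^2\Sigma)\phi$ obeys $\|\varrho\|_\ell\le(C\eta+o(1))\lambda^2$, with $C$ independent of $\eta$.
\end{lemma}

\emph{Proof.} Up to negligible errors, $\phi=\phi_{\rm c}+\lambda\cR\phi$, and hence
\[
\varrho=\lambda\cR\varrho+D,\qquad D=(\bar G-\lambda^2\Sigma)\phi_{\rm c}+\lambda[\bar G,\cR]\phi .
\]
Iterating $M$ times and using Eq.~\eqref{volume} gives $\|\varrho\|_\ell\le C\|D\|_{2\ell}$, up to a negligible error.

Collect the explicit powers of $\lambda$ in $D=\varrho-\lambda\cR\varrho$. The orders $0$ and $1$ vanish by $G_0\Psi_0=0$ and Eq.~\eqref{one}. At order $2$, $G_{-1}\phi_1$ cancels $\Sigma\Psi_0$, leaving
\begin{equation}
\varrho_2=\varrho_2^0+G_0\zeta_2,\qquad \varrho_2^0=G_0\cR\phi_1+G_1\phi_1+G_2\Psi_0 .
\end{equation}
We claim that
\begin{equation}
\|D-\lambda^2\varrho_2\|_{2\ell}=O(\lambda^{5/2}).
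\label{D}
\end{equation}

In the region $Y\ge-r^3$, the coefficient of $\lambda^j$ has norm at most $r^{Cj}$, by Eq.~\eqref{volume} and the bound on $\bar G$. The orders $j\ge3$ sum to $O(\lambda^3r^C)$.

In the region $Y<-r^3$, the contribution of $\phi_{\rm c}$ is negligible. The first meson has coordinate $z_1\gtrsim r^3$ and is isolated, because $\sqrt{z_1}\gg r$. By additivity, translation invariance and $\omega(k_g)=0$, the commutator $[\bar G,\cR]$ would vanish if the factor $f$ were constant.

That factor varies only when the next down spin is within $3\sqrt{z_1}$. This spin is then also an isolated meson, with coordinate $z_2$, created by the next factor $\cR$. Only the hopping of these two mesons contributes to the commutator. Denote their cutoff factors by $f_1$ and $f_2$, so that
\[
f_1=f\Big(\frac{z_1-z_2+n+1}{\sqrt{z_1}}\Big).
\]
Taylor expansion of the hopping about $k_g$ replaces $f_1f_2$ by
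\[
-iv\,f_2\,(\partial_1+\partial_2)f_1+O\big(\sup|\partial^2f_1|+\sup|\partial f_1|\sup|\partial f_2|\big)=O(1/z_1),
\]
where the suprema are over the hopping range. The first term is this small because the two mesons have the same velocity.

There are $O(\sqrt{z_1})$ relevant values of $z_2$. The part with no further excitation belongs to $\lambda^2\varrho_2$. The rest has squared norm at most
\[
C\lambda^4\sum_{z\le C\ell}z^{-3/2}\,\|\phi-\Psi_0\|_z^2\le C\lambda^6\sqrt\ell=O(\lambda^5).
\]
This proves Eq.~\eqref{D}.

It remains to make $\varrho_2$ small. Apply the preceding argument to the component of $\varrho_2^0$ with $Y=n+1-z$, cutting the range at $\sqrt z/10$ instead of $r$. The discarded tails are $O(e^{-c\sqrt z})$. This component therefore has squared norm at most $Cz^{-3/2}$, uniformly in $g$. Only finitely many other values of $Y$ occur, since $Y\le2n+1$ on $\cW_2$.

Each component converges in norm as $g\to0$, so by dominated convergence $\varrho_2^0$ converges in $\cW_2$. On this space $G_0\to2d+K'$, which has dense range under (b). A fixed finitely supported $\zeta_2$ thus gives $\|\varrho_2\|\le\eta$ for small $g$. Without (b) we take $\zeta_2=0$. \hfill$\square$

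\section{Time evolution and proof of Theorem 1}

Let $\alpha=-\lambda(c_n/d+o(1))$ be the amplitude with which $W$ creates a bubble from the false vacuum. Our approximate solution is
\begin{equation}
\Phi(\tau)=e^{-i\lambda^2\Sigma\tau}\,(\Theta_\tau\phi)\otimes\Gamma_{\alpha e^{-i\mu\tau}},
\qquad \Theta_\tau=f\Big(3+\frac{Y+v\tau}R\Big).
\end{equation}
The factor $\Theta_\tau$ cuts off the radiation at its front. The gas $\Gamma$ consists of bubbles inserted into the down domain. They lie beyond site $R$, whereas the kinks of $\phi$ lie to the left of site $Cr$, up to negligible terms. For this gas, $\epsilon=O(\lambda)$ in Eq.~\eqref{gaps}, and $\hat p$ has bounded moments.

\begin{lemma}
For $\tau=s/\lambda^2$, uniformly in $s\le s_0$,
$\;\|e^{-i\tilde G\tau}e^W\Psi_0-\Phi(\tau)\|\le C\eta s+o(1)$.
The constant $C$ is independent of $\eta$, and is uniform for $s_0\le1$.
\end{lemma}

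\emph{Proof.} We first compare the states at $\tau=0$. Equation \eqref{volume} gives $\Theta_0\phi=\Psi_0+O(\lambda\sqrt R)$.

Next we show that $\Gamma_{\theta\alpha}$ solves $\partial_\theta\Gamma=W\Gamma+o(1)$ for $0\le\theta\le1$. Bubble creation reproduces the derivative of $(\theta\alpha)^p$, except within $2R$ of another bubble or an end. The exception has norm $O(\lambda\sqrt R)$. Bubble annihilation reproduces the derivative of the normalization, up to $O(\lambda^2R)$. All other terms of $W$ act with norm $O(r^C(\lambda+\lambda^2\sqrt\ell))$. Hence $e^W\Psi_0=\Phi(0)+o(1)$.

By additivity, $(i\partial_\tau-\tilde G)\Phi$ has four contributions.

(i) \emph{The stationary error.} It is at most $(C\eta+o(1))\lambda^2$ by Lemma 2.

(ii) \emph{The front.} Here only the first meson moves, and its coordinate is $z\gtrsim R$. The first-order term of $[\bar G,\Theta_\tau]$ cancels $i\partial_\tau\Theta_\tau$. On a window of $O(R)$ sites there remains a factor $O(R^{-2})$. There is also a factor $O(R^{-1}z^{-1/2})$ if the next meson is within $3\sqrt z$. The squared norm is $O(\lambda^2R^{-3}+\lambda^4R^{-3/2})=O(\lambda^5)$.

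(iii) \emph{The bubbles.} The operator $\bar G$ acts on each bubble separately, turning it into a nearby bubble or cluster. Evaluate the cutoff factors at the final position instead of the initial one. For $K$ this costs $O(R^{-2}\sqrt\epsilon)$, by Eq.~\eqref{gas}. For $\bar G-K=O(\lambda)$ it costs $O(\lambda r^CR^{-1}\sqrt\epsilon)$. Both are $o(\lambda^2)$.

The sum over the initial position now produces the zero-momentum vertices of Lemma 1. The term $\mu\hat p$ cancels the time derivative. The other outputs are orthogonal for different bubbles, so their norm is at most $(C\eta+o(1))\lambda^2$.

(iv) \emph{Residual nucleation.} A cluster can be created at $O(\ell)$ positions. A final configuration with $m$ finite up domains arises in at most $m$ ways from a cluster in $\cC_p$, because the new domains are consecutive. By the Cauchy--Schwarz inequality, $\hat\xi_p$ and $\hat\xi_p^\dagger$ have norm at most $C\sqrt{\ell(m+p)}\,\|\xi_p\|$ on $\cW_m$. With Lemma 1, the contribution is at most $C\sqrt\ell\,(\eta\lambda^3+O(\lambda^4))\le(C\eta+o(1))\lambda^2$.

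Integrating these bounds over the time $s/\lambda^2$ proves the lemma. \hfill$\square$

\emph{Proof of Theorem 1.} Assume (a) and (b). By Eq.~\eqref{volume}, the terms of $\Phi$ containing $\zeta_1$ or $\zeta_2$ have vanishing norm.

The term $(\lambda\cR)^m\Psi_0$ consists of the wall $\Psi_{(n+1)m}$ and $m$ ordered mesons, which $\Theta_\tau$ restricts to an interval of length $v\tau+O(R)$. For fixed $m$, only $o(\lambda^{-2m})$ of their arrangements are affected by a cutoff or have a meson within distance $R$ of the junction. The weight of this term in $\Phi$ therefore tends to
\[
\lim_{g\to0}e^{2s\,{\rm Im}\,\Sigma}\,\frac{(\lambda^2|\beta|^2v\tau)^m}{m!}=e^{-\gamma s}\frac{(\gamma s)^m}{m!}.
\]
The convergence is uniform in $s\le s_0$, and Eq.~\eqref{volume} controls the tail in $m$.

Terms with different $m$ have different numbers of distant mesons, so a local observable does not connect them. The factor $e^{-i\Hc t}$ acts on $\Phi$ as a phase. Section I and Lemma 3 now give Eq.~\eqref{poisson}, on letting $g\to0$ and then $\eta\to0$.

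On the $m$th term, $E_<=(4+4/n)m$. Since $E_<\ge0$, Fatou's lemma gives $\liminf\langle E_<\rangle\ge(4+4/n)\gamma s$. Initially $\langle E_<\rangle=o(1)$, so Eq.~\eqref{Eleft} yields Eq.~\eqref{Qbound}. \hfill$\square$

\section{The sudden quench at resonance: proof of Theorem 2}

Let $h_x=2/3$, so that $\lambda=g$, $a_+=3/16$, $t_+=9/16$, and (a) holds. Take $s_0=s\le1$, so that $g^2\ell=\Lambda s$.

The operators $W$, $\tilde G$ and $E_<\ge0$ commute with $\Hc$. We may therefore bound $\langle E_<(\tau)\rangle$ from below by keeping only two eigenspaces of $\Hc$. By Eq.~\eqref{product}, $e^S\Psi_0$ is within $o(1)$ of a product state. In that state, adjacent flips and flips next to the junction have vanishing weight. An isolated flip costs $16/3$ on the left and $8/3$ on the right.

\emph{Energy $0$.} This component is $(1-O(s))\Psi_0+o(1)$. By Lemma 3 with $\eta$ finite, the weight of its part with a meson in the left half at time $\tau=s/g^2$ is at least
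\begin{equation}
\gamma s-Cs^{3/2}-o(1).
\label{w0}
\end{equation}

\emph{Energy $16/3$.} We bound the speed of $Y$. The all-up configuration on the support of a term of $\tilde G$ is an eigenvector of that term. The term can thus change $Y$ only if the old and the new values both lie in its support. Under $K_0$, $Y$ changes only by one site, through $-t_+$ times a partial isometry and its adjoint. Since $\tilde G\to K_0$, any solution $\psi(\tau)$ obeys, for small fixed $\kappa>0$,
\[
\frac d{d\tau}\|e^{\kappa Y}\psi\|\le\big(2t_+\sinh\kappa+o(1)\big)\|e^{\kappa Y}\psi\| .
\]
By the same argument, $e^W$ changes this norm by a factor $1+o(1)$.

Fix $v'>2t_+$ and take $\kappa$ small. Let $\psi'$ be the part of the present component with $Y\le-v'\tau$ initially. The inequality shows that it still has $Y\le-3$ at time $\tau$, up to a vector of norm $o(1)$. It also stays orthogonal to the rest of the state. The final weight of $Y\le-3$ in this eigenspace is therefore at least
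\begin{equation}
\|\psi'\|^2-o(1)\ge a_+^2(g^2\ell-v's)-Cs^2-o(1).
\label{w1}
\end{equation}

Every configuration with $Y\le-3$ has $E_<\ge16/3$. Add Eqs.~\eqref{w0} and \eqref{w1}, subtract the initial value \eqref{Einit}, and use Eq.~\eqref{Eleft}. Letting $v'\to2t_+$ gives
\[
\liminf_{g\to0}Q\ge\frac{16}3\big(\gamma-2t_+a_+^2\big)s-Cs^{3/2}
=\frac{16}3\Big(\frac{243}{256}-\frac{81}{2048}\Big)s-Cs^{3/2}=\frac{621}{128}\,s-Cs^{3/2}.
\]
This proves Theorem 2. \hfill$\square$

\section{Range of validity and limitations}

All results concern $g\to0$, taken after the thermodynamic limit. In Theorems 1 and 2, $n$ and $s$ are fixed, and we give no error estimate at finite $g$. The resonances $n=1,2$ are not covered, because $\lambda$ is not small there.

The limit \eqref{poisson} is exact, but for the mean energy $Q$ we prove only a lower bound. A norm approximation does not exclude events of vanishing probability that carry additional energy.

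We have not determined the countable set excluded by (b), and do not know whether it contains $k=\pi/2$ for $n=3$. Theorem 2 does not use (b). That theorem is informative only for small fixed $s$, because we do not follow the flipped spins that the sudden quench creates in the false vacuum. Finally, we do not claim that the exponent $14/3$ in Theorem 3 is optimal.

\end{document}
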